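\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\real}{\mathbb{R}}
\newcommand{\veps}{\varepsilon}
\newcommand{\toto}{\rightrightarrows}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Pl}{\mathcal{P}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Derivatives of the Vector Play and Stop]{Newton and Bouligand
Derivatives of the Vector Play and Stop Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the vector play and stop have Newton and Bouligand
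derivatives as operators from $W^{1,p}$, $p>1$, or from $C^{0,\alpha}$
into $L^q$, $q<\infty$. The admissible set is a convex polyhedron, or it is
given by finitely many nondegenerate convex $C^2$ constraints. Either
derivative exists if and only if the set has no obtuse edge and, in the case
$\alpha\le 1/2$, is a polyhedron. The derivatives solve a linearized system,
and the remainder estimate takes a strengthened form.
\end{abstract}

\maketitle

\section{Introduction}

This paper decides, for a large class of convex sets $Z\subset\real^d$,
whether the play and the stop with admissible set $Z$ have Newton and
Bouligand derivatives. The first notion underlies the superlinear convergence
of nonsmooth Newton methods. The second gives first order expansions which
are uniform in the direction.

Given an input $u:[a,b]\to\real^d$ and $z_0\in Z$, the stop $z=\St[u;z_0]$
and the play $w=\Pl[u;z_0]$ are determined by
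\begin{equation}\label{evi}
\begin{gathered}
w(t)+z(t)=u(t),\qquad z(t)\in Z,\qquad z(a)=z_0,\\
\dot w(t)\cdot(z(t)-x)\ge 0\quad\text{for all $x\in Z$.}
\end{gathered}
\end{equation}
In other contexts, (\ref{evi}) is called a sweeping process or a Skorokhod
problem with normal reflection.

For $Z=[-r,r]$, directional derivatives were found by Brokate and
Krej\v{c}\'{\i} \cite{BK}. Brokate \cite{Bro} then proved Newton and Bouligand
differentiability from $W^{1,p}$, $p>1$, and from $C^{0,\alpha}$, $\alpha>0$,
into $L^q$, $q<\infty$. In higher dimensions, the closest result is due to
Brokate and Christof \cite{BC}: for a polyhedron $Z$ and continuous inputs of
bounded variation, the stop is directionally differentiable if and only if
$Z$ is non-obtuse. Directional derivatives of polyhedral Skorokhod maps had
been obtained by Mandelbaum and Ramanan \cite{MR} for the Harrison--Reiman
class, and by Lipshutz and Ramanan \cite{LR} at paths with a boundary jitter
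property. In smooth domains, flows of reflected diffusions are
differentiable with respect to the initial point \cite{Bur,And}. We know of
no result on Newton derivatives of (\ref{evi}) for $d\ge2$, and of none on
derivatives at arbitrary inputs when $\partial Z$ is curved, not even for a
ball.

Our main result is Theorem \ref{class}. It covers all full-dimensional convex
polyhedra and all sets given by finitely many convex $C^2$ constraints with
independent active gradients. On the spaces used in \cite{Bro}, Newton and
Bouligand differentiability turn out to be equivalent. They hold precisely
when $Z$ has no obtuse edge and, for $C^{0,\alpha}$ with $\alpha\le1/2$, is a
polyhedron. The positive part, Theorem \ref{main}, gives formulas for the
derivatives and the strengthened remainder estimate of \cite{Bro}. It applies
to intervals, boxes, ellipsoids, half balls and the von Mises cylinder of
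plasticity. The negative part, Propositions \ref{obtuse} and \ref{curved},
excludes every candidate for a Newton derivative. Convex sets with less
regular boundary are not treated.

Several ideas come from earlier work. We write the multipliers as coupled
cumulated maxima, following Harrison and Reiman \cite{HR}; the monotonicity
of this system was used for directional derivatives in \cite{MR}. That
convexity and compactness lead to Newton derivatives is the theme of
\cite{Bro,BU,CW}. The Lipschitz continuity of the cumulated maximum in
variation norms is due to Falkowski and S{\l}omi\'nski \cite{FS}.

Curvature causes three difficulties. First, the multipliers are no longer
convex functions of the input, and their coupling is monotone only at
simultaneous contact. Second, the derivatives are discontinuous in time, so
their pointwise values do not control maxima. We handle both by one
comparison argument, using relaxed limits in the manner of \cite{BP}. Third,
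the linearized system contains an integral of one rough function against
another. This is the source of the threshold $\alpha=1/2$.

\section{Generalized derivatives}

Let $X,Y$ be normed spaces and $F:X\to Y$. A mapping
$G:X\toto\mathcal L(X,Y)$ with nonempty values is a \textbf{Newton derivative}
of $F$ if, for every $u\in X$,
\begin{equation}\label{newton}
\lim_{h\to0}\ \sup_{L\in G(u+h)}\frac{\|F(u+h)-F(u)-Lh\|}{\|h\|}=0 .
\end{equation}
The mapping $F$ is \textbf{Bouligand differentiable} at $u$ if all one-sided
directional derivatives $F'(u;h)$ exist and
$F(u+h)-F(u)-F'(u;h)=o(\|h\|)$. The following necessary condition does not
refer to any particular derivative.

\begin{lemma}\label{nec}
Let $u\in X$, and let $X_0\subset X$ be a subspace such that
$\lambda\mapsto F(u+\lambda h)$ is Lipschitz for every $h\in X_0$. Assume that
$F$ has a Newton derivative or is Bouligand differentiable at $u$. Then, for
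every $\kappa>1$,
\begin{equation}\label{nec.1}
F(u+\kappa h)-F(u)-\kappa\big(F(u+h)-F(u)\big)=o(\|h\|)
\quad\text{as $h\to0$ in $X_0$.}
\end{equation}
\end{lemma}

\begin{proof}
In the Bouligand case this holds because $F'(u;\cdot)$ is positively
homogeneous. Let $G$ be a Newton derivative, and let $\rho(s)$ be the supremum
of the quotients in (\ref{newton}) over $0<\|h\|\le s$. Fix $h\in X_0$ and
$e\in Y^*$ with $\|e\|=1$, choose $L_\lambda\in G(u+\lambda h)$, and set
\[
\phi(\lambda)=\langle e,F(u+\lambda h)-F(u)\rangle,\qquad
\psi(\lambda)=\langle e,L_\lambda h\rangle .
\]
If $\phi'(\lambda)$ exists, then (\ref{newton}) at the point $u+\lambda h$
shows that $\psi(\lambda')\to\phi'(\lambda)$ as $\lambda'\to\lambda$,
$\lambda'\ne\lambda$. At the point $u$ it gives
$|\phi(\lambda')-\lambda'\psi(\lambda')|\le\rho(\kappa\|h\|)\lambda'\|h\|$ for
$0<\lambda'\le\kappa$. Hence
$|(\phi(\lambda)/\lambda)'|\le\rho(\kappa\|h\|)\|h\|/\lambda$ a.e.\ in
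$(1,\kappa)$. Integration yields
$|\phi(\kappa)-\kappa\phi(1)|\le\kappa\log\kappa\cdot\rho(\kappa\|h\|)\|h\|$,
and $e$ was arbitrary.
\end{proof}

\section{The maximum over a window}

\textbf{Variation norms.}
Let $I=[t_*,t^*]$. We adjoin an isolated point, $I^-=\{-\infty\}\cup I$, and
give every function on $I$ the value $0$ at $-\infty$. For
$1\le\gamma<\infty$ let
\[
[f]_{\gamma,I}=\sup\Big(\sum_j|f(t_j)-f(t_{j-1})|^\gamma\Big)^{1/\gamma},
\]
the supremum being taken over finite increasing sequences in $I$. The same
supremum over sequences in $I^-$ is the norm $\|f\|_\gamma$ of a Banach space
$V_\gamma(I)$. We let $V_\infty(I)$ be the space of regulated functions, that
is, the closure of $V_1(I)$ in the supremum norm $\|\cdot\|_\infty$, and put
$[f]_\infty=\osc f$. The continuous functions in $V_\gamma$ form the subspace
$C_\gamma$. We have $\|f\|_\infty\le\|f\|_\gamma\le|f(t_*)|+[f]_\gamma$ and
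\begin{gather}
\|fg\|_\gamma\le(\|f\|_\infty+[f]_\gamma)\|g\|_\gamma,\label{prod}\\
[f]_{\gamma'}\le[f]_\gamma^{\gamma/\gamma'}(\osc f)^{1-\gamma/\gamma'}
\quad\text{for $\gamma<\gamma'$.}\label{interp}
\end{gather}
The norms are lower semicontinuous under pointwise convergence. We use three
classical facts. If $f\in C_\gamma$, then $[f]_{\gamma,[s,t]}\to0$ as
$t-s\to0$ \cite[Chapter 5]{FV}. For $\gamma<\infty$, bounded sequences in
$V_\gamma$ have pointwise convergent subsequences (Helly's theorem,
\cite{MO}). If $f\in V_\gamma$, $g\in C_{\gamma'}$ and
$1/\gamma+1/\gamma'>1$, the Riemann--Stieltjes integral $\int f\,dg$ exists and
\cite{You}
\begin{equation}\label{young}
\Big|\int_s^tf\,dg-f(s)(g(t)-g(s))\Big|
\le C\,[f]_{\gamma,[s,t]}[g]_{\gamma',[s,t]} .
\end{equation}
Since $[f]_\gamma^\gamma$ is superadditive in the interval, it follows that
\begin{equation}\label{young.2}
\Big\|\int_{t_*}^{\,\cdot}f\,dg\Big\|_\gamma\le C\|f\|_\gamma[g]_\gamma
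\qquad\text{for $\gamma<2$.}
\end{equation}

\begin{lemma}\label{intconv}
Let $\gamma<2$, and let $f^k$ and $g^k$ be bounded in $V_\gamma$ and $C_\gamma$,
respectively. If $f^k\to f$ pointwise and $g^k\to g$ uniformly, then
$\int_{t_*}^tf^k\,dg^k\to\int_{t_*}^tf\,dg$ uniformly in $t$.
\end{lemma}

\begin{proof}
Let $\gamma<\gamma'<2$. By (\ref{interp}) and equicontinuity,
$[g^k]_{\gamma',[s,t]}\le[g^k]_{\gamma,[s,t]}^{\gamma/\gamma'}\,\veps(t-s)$,
where $\veps$ is nondecreasing, independent of $k$, and $\veps(0+)=0$. By
(\ref{young}), H\"older's inequality and superadditivity, left Riemann sums of
mesh $\sigma$ differ from the integrals by at most $C\veps(\sigma)$. Each
Riemann sum converges as $k\to\infty$, so the integrals converge for every
$t$. By (\ref{young}) they are equicontinuous in $t$.
\end{proof}

\textbf{Windows.}
The cumulated maximum, its directional derivative and its Newton derivative
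are all of the following type.

\begin{definition}
A \textbf{window} on $I$ is a family of nonempty sets
$W(t)\subset I^-\cap[-\infty,t]$, $t\in I$, such that for $s\le t$ in $I$ the
set $W(t)\cap[-\infty,s]$ is empty or equal to $W(s)$. We put
$W(-\infty)=\{-\infty\}$ and
\[
(\Lambda_Wf)(t)=\sup_{s\in W(t)}f(s).
\]
For $W(t)=I^-\cap[-\infty,t]$ we write $\Lambda_0$ in place of $\Lambda_W$.
\end{definition}

For $\Lambda_0$, the next lemma is the estimate of \cite{FS}.

\begin{lemma}\label{nonexp}
For every window $W$ and $1\le\gamma\le\infty$, the operator $\Lambda_W$ maps
$V_\gamma$ into itself, and
$\|\Lambda_Wf-\Lambda_Wg\|_\gamma\le\|f-g\|_\gamma$.
\end{lemma}

\begin{proof}
Let $\gamma<\infty$. Fix $t_0<\dots<t_n$ in $I^-$ and a finite set $S$ which
meets every $W(t_j)$. For $\vartheta\in[0,1]$ let $s_j(\vartheta)$ be the
largest maximizer of $g+\vartheta(f-g)$ on $W(t_j)\cap S$. Then
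$s_j\le s_{j+1}$. This is clear if $s_{j+1}>t_j$; otherwise
$s_{j+1}\in W(t_j)\subset W(t_{j+1})$, and so $s_j=s_{j+1}$. The maximal value
is continuous and piecewise affine in $\vartheta$, which gives
\[
\max_{W(t_j)\cap S}f-\max_{W(t_j)\cap S}g
=\int_0^1(f-g)(s_j(\vartheta))\,d\vartheta .
\]
By Minkowski's inequality, the increments of these numbers in $j$ have
$\ell^\gamma$ norm at most $\|f-g\|_\gamma$. Now enlarge $S$ so that the maxima
tend to the suprema. For $\gamma=\infty$ the estimate is obvious, and
$V_\infty$ is preserved because $V_1$ is.
\end{proof}

\begin{lemma}\label{restart}
Let $W$ be a window on $[a,b]$, and let $m,f$ be bounded.

(i) If $m=\Lambda_W(m+cf)$ for one $c>0$, then this holds for all $c>0$, and
$f(s)\le0$ whenever $s\in W(s)$.

(ii) Let $a<t_*<b$. Replacing all points $\le t_*$ in $W(t)$ by $-\infty$
defines a window $W'$ on $[t_*,b]$. Assume that $m=\Lambda_W(m+f)$ holds at
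$t_*$, and set $m'=m-m(t_*)$ on $[t_*,b]$. Then, on $[t_*,b]$, the equations
$m=\Lambda_W(m+f)$ and $m'=\Lambda_{W'}(m'+f)$ are equivalent.
\end{lemma}

\begin{proof}
(i) If $s\in W(t)$, then $s\in W(s)\subset W(t)$, whence $f(s)\le0$ and
$m(s)\le m(t)$. The equation states that
$\sup_{s\in W(t)}\big((m(s)-m(t))+cf(s)\big)=0$. As both summands are
nonpositive, this does not depend on $c$.

(ii) If $W(t)\cap[-\infty,t_*]$ is nonempty, it equals $W(t_*)$, and the
supremum of $m+f$ over this set is $m(t_*)$.
\end{proof}

\section{The vector play and stop operators}

\textbf{The admissible set.}
We consider
\[
Z=\{x\in\real^d:\ g_i(x)\le0,\ 1\le i\le N\}
\]
with convex $g_i\in C^2(\real^d)$, and write $n_i=\nabla g_i$, $H_i=D^2g_i$,
$J(x)=\{i:g_i(x)=0\}$. We say that (LI) holds at $x\in Z$ if the vectors
$n_i(x)$, $i\in J(x)$, are linearly independent. The following is assumed
from now on.

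\begin{assumption}\label{ass}
The set $Z$ has nonempty interior. Either the $g_i$ are affine and correspond
one-to-one to the facets of $Z$, or {\rm(LI)} holds at every point of $Z$.
\end{assumption}

\begin{definition}
A point $x\in Z$ is an \textbf{edge point} if $J(x)=\{i,j\}$ with $i\ne j$. It
is \textbf{obtuse} if $n_i(x)\cdot n_j(x)>0$. The set $Z$ is
\textbf{non-obtuse} if it has no obtuse edge point. A point $x\in Z$ is
\textbf{curved} if $J(x)=\{i\}$ and $e\cdot H_i(x)e>0$ for some
$e\perp n_i(x)$.
\end{definition}

These notions depend only on $Z$. For polyhedra, the next lemma is classical;
compare \cite{Cox,BC}.

\begin{lemma}\label{geom}
Let $Z$ be non-obtuse.

(i) At every $x\in Z$, {\rm(LI)} holds, and $n_i(x)\cdot n_j(x)\le0$ for
distinct $i,j\in J(x)$.

(ii) If $Z$ has no curved point, it is a polyhedron.
\end{lemma}

\begin{proof}
Suppose first that $Z$ is locally polyhedral, and let $F$ be a facet with
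outer normal $\nu$. Within its hyperplane, $F$ is cut out by the inequalities
of the adjacent facets, whose normals have nonpositive product with $\nu$. So
for $x\in Z$ the orthogonal projection $x+t\nu$, $t\ge0$, onto that hyperplane
lies in $F$. Taking $x$ in the relative interior of any other facet, with
normal $\nu'$, we have $t>0$ and obtain $\nu\cdot\nu'\le0$. Thus $Z$ has only
finitely many facets. Moreover, if $\sum_{i\in J(x)}a_in_i=0$ for a polyhedron
with affine $g_i$, then $v=\sum a_i^+n_i=\sum a_i^-n_i$ satisfies $|v|^2\le0$.
Multiplying by $x^\circ-x$ with $x^\circ\in\operatorname{int}Z$ gives $a=0$.
This proves the lemma in the affine case.

Now let (LI) hold everywhere. Near $x$, the $g_i$ with $i\in J(x)$ are part of
a coordinate system. So for distinct $i,j\in J(x)$ the point $x$ is a limit of
edge points with active set $\{i,j\}$, and (i) follows. Assume there is no
curved point. As $H_i\ge0$, we then have $H_ie=0$ for all vectors $e$ tangent
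to $\{g_i=0,\ g_j<0\text{ for }j\ne i\}$. In a small coordinate box around $x$
this set is connected, so it lies in the hyperplane through $x$ with normal
$n_i(x)$. Hence $Z$ is locally polyhedral, and the first part applies.
\end{proof}

\textbf{The operators.}
We recall the following from \cite{Tan} and \cite[Section I.3]{K}. For
continuous $u$ and $z_0\in Z$ there is exactly one $z\in C([a,b];Z)$ with
$z(a)=z_0$ such that $w=u-z$ has bounded variation and $dw/d|w|$ lies in the
normal cone of $Z$ at $z$, $|dw|$-almost everywhere. If $(u^k,z_0^k)$ converges
in the maximum norm, then so does $z^k$, to the corresponding solution, and
$\Var w^k$ stays bounded. For Lipschitz inputs, $w$ is Lipschitz and
$|\dot w|\le|\dot u|$. For arbitrary $z_0\in\real^d$ we set
\[
\St[u;z_0]=\St[u;\pi_Z(z_0)],\qquad \Pl[u;z_0]=u-\St[u;z_0],
\]
where $\pi_Z$ is the Euclidean projection.

\begin{lemma}\label{mult}
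Let {\rm(LI)} hold on $z([a,b])$. There are unique continuous nondecreasing
functions $\ell_i$ with $\ell_i(a)=0$ such that
\begin{equation}\label{mult.1}
dw=\sum_in_i(z)\,d\ell_i,\qquad
\supp d\ell_i\subset A_i:=\{t:\ g_i(z(t))=0\}.
\end{equation}
If $(u^k,z_0^k)\to(u,z_0)$ in the maximum norm, then $\ell_i^k\to\ell_i$
uniformly.
\end{lemma}

\begin{proof}
The normal cone at $x$ is generated by the $n_i(x)$, $i\in J(x)$. For $x\in Z$
near the compact set $z([a,b])$, the coefficients of a unit normal are unique
and uniformly bounded. This gives (\ref{mult.1}) and a bound for
$\ell_i^k(b)$. Let $\mu_i$ be weak star limits of $d\ell_i^k$ along a
subsequence. Then $\int g_i(z)\,d\mu_i=0$ and $dw=\sum n_i(z)\mu_i$, so
$\mu_i=d\ell_i$ by (LI). Since $\ell_i$ is continuous and the $\ell_i^k$ are
monotone, the convergence is uniform.
\end{proof}

We also need an energy inequality. Let $\tilde z,\tilde w$ belong to the input
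$u+h_1+h_2$ and the same $z_0$, where $h_1(a)=h_2(a)=0$ and $h_2\in C_1$. Set
$\omega=\tilde w-w-h_2$, so that $\tilde z-z=h_1-\omega$. Since
$(\tilde z-z)\cdot d\tilde w\ge0$, integrating $\omega\cdot d\omega$ gives
\begin{equation}\label{energy}
\tfrac12|\omega(t)|^2+\int_a^t(z-\tilde z)\cdot dw
\le\int_a^th_1\cdot d(\tilde w-w)-\int_a^t\omega\cdot dh_2 .
\end{equation}
The measure $(z-\tilde z)\cdot dw$ is nonnegative. Taking $h_1=0$, and noting
that $\St$ ignores constants added to the input, we get
\begin{equation}\label{bvlip}
\|\St[u+h;z_0]-\St[u;z_0]\|_\infty\le2\Var h .
\end{equation}

\section{The linearized system}\label{sec.lin}

In this section and the next, $Z$ is non-obtuse, and
\begin{equation}\label{gamma}
1\le\gamma<2,\qquad\text{or}\qquad
\gamma=\infty\ \text{ and the $g_i$ are affine.}
\end{equation}
Let $(u,z_0)\in C_\gamma\times Z$. Then $z\in C_\gamma$, and
\[
M_i(t)=\{s\in\{-\infty\}\cup A_i:\ s\le t,\ \ell_i(s)=\ell_i(t)\}
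\]
defines a window. By (\ref{mult.1}), for every $c>0$,
\begin{equation}\label{skor}
\ell_i=\Lambda_0(\ell_i+cg_i(z)),
\end{equation}
and $M_i(t)$ is the set where the supremum at time $t$ is attained. We call
closed sets $B_i$ \textbf{admissible} if
$\supp d\ell_i\subset B_i\subset A_i$, and put
\[
\tau_i(t)=\sup(B_i\cap[a,t]),\qquad\sup\emptyset=-\infty .
\]
Then $\{\tau_i(t)\}$ is a window too, and $\tau_i(t)\in M_i(t)$.

For windows $W_i$ with $W_i(t)\subset\{-\infty\}\cup A_i$ and data
$(h,y)\in C_\gamma\times\real^d$, we seek $\zeta,m_1,\dots,m_N\in V_\gamma$ with
\begin{align}
\zeta(t)&=y+h(t)-h(a)-\sum_i\int_a^tn_i(z)\,dm_i
-\sum_i\int_a^tH_i(z)\zeta\,d\ell_i,\label{sys.1}\\
m_i&=\Lambda_{W_i}\big(m_i+n_i(z)\cdot\zeta\big).\label{sys.2}
\end{align}
Here $\int_a^t\nu\,dm$ means $\nu(t)m(t)-\int_a^tm\,d\nu$, which is $\nu m(t)$
for constant $\nu$. For $W_i=M_i$ we speak of the \textbf{directional system}.
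For $W_i(t)=\{\tau_i(t)\}$ we speak of the \textbf{linear system}; in that
case (\ref{sys.2}) is equivalent to
\begin{equation}\label{sys.3}
n_i(z)\cdot\zeta=0\ \text{ on $B_i$},\qquad m_i=m_i\circ\tau_i .
\end{equation}

\textbf{The system on a short interval.}
Fix $x\in Z$; all indices now range over $J(x)$. By Lemma \ref{geom}, the Gram
matrix $P=(n_i(x)\cdot n_j(x))$ is positive definite with nonpositive
off-diagonal entries. The solution $\beta$ of $P\beta=(1,\dots,1)$ is positive.
Indeed, $0\le\beta^-\cdot P\beta\le-\beta^-\cdot P\beta^-$ gives $\beta^-=0$,
and then $P_{ii}\beta_i\ge1$. Choose $c>0$ with $cP_{ii}<1$ for all $i$. Then
\begin{equation}\label{weights}
Q^x=\mathrm{Id}-cP\ \text{ has nonnegative entries, and }\
(Q^x\beta)_i=\beta_i-c .
\end{equation}
For tuples $m=(m_i)$ we use the norms
$\|m\|_\gamma=\max_i\|m_i\|_\gamma/\beta_i$.

On $I=[t_*,t^*]$ let there be given continuous vector functions
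$\nu_i,\bar\nu_i$ and a continuous matrix function $K$. We call them
\textbf{$\veps$-close to $x$} if
\[
\|\nu_i-n_i(x)\|_\infty+[\nu_i]_\gamma\le\veps,\qquad
\|\bar\nu_i-n_i(x)\|_\infty+[\bar\nu_i]_\gamma\le\veps,\qquad\Var K\le\veps;
\]
for $\gamma=\infty$ we require $\nu_i=\bar\nu_i=n_i(x)$ and $K=0$. Let
$\Lambda_i:V_\gamma\to V_\gamma$ be nonexpansive for $\|\cdot\|_\gamma$ and
for $\|\cdot\|_\infty$, with $\Lambda_i0=0$. Put
$Q=\mathrm{Id}-c(\bar\nu_i\cdot\nu_j)_{ij}$ and
\[
R(\varphi,m)(t)=\sum_j\int_{t_*}^tm_j\,d\nu_j
-\int_{t_*}^tdK\,\Big(\varphi-\sum_j\nu_jm_j\Big).
\]
Thus $R=0$ if $\gamma=\infty$. For $\eta\in C_\gamma(I)$ we consider
\begin{align}
\varphi&=\eta+R(\varphi,m),\label{loc.1}\\
m_i&=\Lambda_i\Big(c\,\bar\nu_i\cdot\varphi+\sum_jQ_{ij}m_j\Big).\label{loc.2}
\end{align}
With $\zeta=\varphi-\sum_j\nu_jm_j$, the argument of $\Lambda_i$ equals
$m_i+c\,\bar\nu_i\cdot\zeta$. Note that $\varphi$ is continuous, whereas
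$\zeta$ and $m$ may jump.

\begin{lemma}\label{local}
There are $\veps(x)>0$, $\theta<1$ and $C_1$ such that the following holds for
all coefficients which are $\veps(x)$-close to $x$.

(i) $Q_{ii}>0$ and $\sum_j(Q_{ij}^++2Q_{ij}^-)\beta_j\le\theta\beta_i$ on $I$.

(ii) For every $\varphi\in V_\gamma$, (\ref{loc.2}) has a unique solution
$m=\Gamma\varphi$ in $V_\gamma$. The operator $\Gamma$ has Lipschitz constant
$C_1$ for $\|\cdot\|_\gamma$ and for $\|\cdot\|_\infty$.

(iii) $2(1+C_1)\|R(\varphi,m)\|_\gamma\le\|\varphi\|_\gamma+\|m\|_\gamma$.

Consequently, (\ref{loc.1}), (\ref{loc.2}) has a unique solution. It vanishes
for $\eta=0$ and is Lipschitz in $\eta$ for $\|\cdot\|_\gamma$, with a constant
depending only on $x$ and $\gamma$.
\end{lemma}

\begin{proof}
We have $\|Q-Q^x\|_\infty+[Q]_\gamma=O(\veps)$. By (\ref{weights}), for small
$\veps$ there is $\theta<1$ for which (i) holds and
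$\sum_j(\|Q_{ij}\|_\infty+[Q_{ij}]_\gamma)\beta_j\le\theta\beta_i$. By
(\ref{prod}), the right side of (\ref{loc.2}) is then a contraction in $m$ for
both norms. This proves (ii), with a constant $C_1$ which remains valid when
$\veps$ is decreased. By (\ref{young.2}), $R$ has norm $O(\veps)$, so we can
achieve (iii). Then $\varphi\mapsto\eta+R(\varphi,\Gamma\varphi)$ has Lipschitz
constant $1/2$.
\end{proof}

\textbf{The system on the whole interval.}
Let $\tilde z,\tilde\ell$ belong to a second pair $(\tilde u,\tilde z_0)$. We
need two sets of coefficients:
\begin{gather}
\nu_i=\bar\nu_i=n_i(\tilde z),\qquad
dK=\sum_iH_i(\tilde z)\,d\tilde\ell_i;\label{coL}\\
\nu_i=n_i(z),\qquad\bar\nu_i=\int_0^1n_i(z_\vartheta)\,d\vartheta,\qquad
dK=\sum_i\Big(\int_0^1H_i(z_\vartheta)\,d\vartheta\Big)d\tilde\ell_i,
\label{coD}
\end{gather}
where $z_\vartheta=z+\vartheta(\tilde z-z)$ and $K(t_*)=0$.

\begin{lemma}\label{partition}
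For $(u,z_0)\in C_\gamma\times Z$ there are a neighbourhood $U$ in
$C_\gamma\times Z$ and a partition of $[a,b]$ with the following property. For
each partition interval $I$ there is $x\in Z$ such that, for all
$(\tilde u,\tilde z_0)\in U$, we have $J(\tilde z(t))\subset J(x)$ on $I$, and
(\ref{coL}) and (\ref{coD}) are $\veps(x)$-close to $x$ on $I$.
\end{lemma}

\begin{proof}
Let $x=z(t_0)$. On a small interval around $t_0$, and for
$(\tilde u,\tilde z_0)$ near $(u,z_0)$, the quantities
$\|\tilde z-x\|_\infty$ and $\Var\tilde\ell_i$ are as small as we wish, by
Lemma \ref{mult}. So is
$[\tilde z]_\gamma\le[u]_\gamma+[\tilde u-u]_\gamma+C\sum_i\Var\tilde\ell_i$.
Since the $n_i$ are locally Lipschitz, the required properties hold on that
interval. Compactness of $[a,b]$ completes the proof.
\end{proof}

\begin{proposition}\label{wellposed}
Let $U$ be as in Lemma \ref{partition}. At every $(\tilde u,\tilde z_0)\in U$
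and for all windows as above, (\ref{sys.1}), (\ref{sys.2}) has a unique
solution. The map $(h,y)\mapsto\zeta$ vanishes at $0$ and is Lipschitz from
$C_\gamma\times\real^d$ to $V_\gamma$, uniformly with respect to the point in
$U$ and the windows. Moreover,
\begin{equation}\label{calm}
\|\tilde z-z\|_\gamma\le C\big(\|\tilde u-u\|_\gamma+|\tilde z_0-z_0|\big)
\quad\text{on $U$.}
\end{equation}
\end{proposition}

\begin{proof}
We proceed through the partition intervals. On the first one, $m_i=0$ for
$i\notin J(x)$. By Lemma \ref{restart}(i), the remaining equations are
(\ref{loc.1}), (\ref{loc.2}) with the coefficients (\ref{coL}),
$\Lambda_i=\Lambda_{W_i}$ and $\eta=y+h-h(a)$. On a later interval
$[t_*,t^*]$, Lemma \ref{restart}(ii) gives the same form for $\zeta$ and
$m-m(t_*)$, with $\Lambda_i=\Lambda_{W_i'}$ and $\eta=\zeta(t_*)+h-h(t_*)$.
Lemmas \ref{nonexp} and \ref{local} now yield the assertions on $\zeta$.

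For (\ref{calm}), write $\tilde u=u+\lambda h$ with $\lambda>0$. On
$[t_*,t^*]$ normalize $\ell$ and $\tilde\ell$ to vanish at $t_*$, and set
$\xi=(\tilde z-z)/\lambda$, $\delta=(\tilde\ell-\ell)/\lambda$. Subtract the
equations (\ref{mult.1}) for the two inputs, and likewise the equations
(\ref{skor}) on this interval. We find that $\varphi=\xi+\sum_jn_j(z)\delta_j$
and $m=\delta$ solve (\ref{loc.1}), (\ref{loc.2}) with the coefficients
(\ref{coD}), with $\eta=\xi(t_*)+h-h(t_*)$, and with
\begin{equation}\label{lamD}
\Lambda_if=\lambda^{-1}\big(\Lambda_0(\ell_i+cg_i(z)+\lambda f)
-\Lambda_0(\ell_i+cg_i(z))\big).
\end{equation}
These operators are nonexpansive, so Lemma \ref{local} applies again.
\end{proof}

\section{Newton and Bouligand derivative of the vector play and stop}

The following proposition is the core of the paper. It says that difference
quotients and linearizations at the perturbed point have the same limit.

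\begin{proposition}\label{core}
Let $(u,z_0)\in C_\gamma\times Z$ and $0<\lambda_k\to0$. Let $h^k\to h$ in
$C_\gamma$ and $y^k\to y$, and let $z_0^k\in Z$ satisfy
$(z_0^k-z_0)/\lambda_k\to y$. Put
\[
z^k=\St[u+\lambda_kh^k;z_0^k],\qquad\xi^k=(z^k-z)/\lambda_k .
\]
Let $\zeta^k$ solve the linear system at $(u+\lambda_kh^k,z_0^k)$ with data
$(h^k,y^k)$ and any admissible sets $B_i^k$. Let $\xi$ solve the directional
system at $(u,z_0)$ with data $(h,y)$. Then $\xi^k(t)\to\xi(t)$ and
$\zeta^k(t)\to\xi(t)$ for every $t\in[a,b]$.
\end{proposition}

\begin{proof}
We use induction over the intervals $I=[t_*,t^*]$ of Lemma \ref{partition}.
If $t_*>a$, we may thus assume that the assertion holds at $t_*$.

On $I$ we normalize $\ell,\ell^k$ to vanish at $t_*$, and we form $M_i$ and
$\tau_i^k$ anew from $A_i\cap I$ and $B_i^k\cap I$. For $t_*>a$, these windows
differ from those of Lemma \ref{restart}(ii) in only one respect. If
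$t_*\in A_i$, the point $t_*$ is added to each set containing $-\infty$; if
$t_*\in B_i^k$, it replaces $-\infty$. This does not affect (\ref{sys.2}) for
the restricted solutions, because $n_i(z)\cdot\xi\le0$ at $t_*$ in the first
case and $n_i(z^k)\cdot\zeta^k=0$ at $t_*$ in the second.

So we have three instances of (\ref{loc.1}), (\ref{loc.2}) on $I$.
\begin{itemize}
\item The difference quotients $\xi^k$ and
$\delta^k=(\ell^k-\ell)/\lambda_k$ give a solution $(\varphi^k,\delta^k)$ for
(\ref{coD}) and (\ref{lamD}).
\item The function $\zeta^k$ gives a solution $(\psi^k,m^k)$ for (\ref{coL})
with $\tilde z=z^k$ and $\Lambda_if=f\circ\tau_i^k$. Let $\Gamma^k$ be the
corresponding operator of Lemma \ref{local}(ii).
\item The function $\xi$ gives a solution for (\ref{coL}) with $\tilde z=z$ and
$\Lambda_i=\Lambda_{M_i}$. We reserve the symbols $\eta,Q,R,\Gamma$ for this
instance.
\end{itemize}
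The coefficients of the first two instances converge uniformly to those of the
third, by Lemma \ref{mult}, and their data converge to $\eta$ in $C_\gamma$.
By Lemma \ref{local}, all solutions are bounded in $V_\gamma$. It suffices to
prove the assertion along a subsequence of an arbitrary subsequence.

\textit{Step 1: the continuous parts.}
If $\gamma<2$, Helly's theorem lets us assume that $\varphi^k,\delta^k,\psi^k,m^k$
converge pointwise to $\varphi,\delta,\psi,m\in V_\gamma$. By Lemma
\ref{intconv}, $\varphi^k\to\varphi$ and $\psi^k\to\psi$ uniformly, and
\begin{equation}\label{limits}
\varphi=\eta+R(\varphi,\delta),\qquad\psi=\eta+R(\psi,m).
\end{equation}
If $\gamma=\infty$, then $\varphi^k$ and $\psi^k$ converge uniformly to
$\varphi=\psi=\eta$. In both cases $\varphi$ is continuous.

\textit{Step 2: comparison.}
Set $\hat m^k=\Gamma^k\varphi$ and $\hat\delta=\Gamma\varphi$. We claim that
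\begin{equation}\label{claim}
\delta^k\to\hat\delta\quad\text{and}\quad\hat m^k\to\hat\delta
\qquad\text{pointwise on $I$.}
\end{equation}
Let $f_i^k$, $\hat f_i^k$ and $\hat f_i$ be the arguments of $\Lambda_i$ in the
equations (\ref{loc.2}) for $\delta^k$, $\hat m^k$ and $\hat\delta$. In
(\ref{skor}), the supremum is attained on $M_i(t)$ for $z$, and at
$\tau_i^k(t)$ for $z^k$. Therefore
\begin{equation}\label{sandwich}
\begin{gathered}
\sup_{M_i(t)}f_i^k\le\delta_i^k(t)\le f_i^k(\tau_i^k(t)),\\
\hat m_i^k(t)=\hat f_i^k(\tau_i^k(t)),\qquad
\hat\delta_i(t)=\sup_{M_i(t)}\hat f_i .
\end{gathered}
\end{equation}
Let $E\ge0$ be the least number such that, for all $i$ and all sequences
$t_k\to t$ in $I$, each of the differences
\begin{equation}\label{three}
\delta_i^k(t_k)-\hat m_i^k(t_k),\qquad
\hat m_i^k(t_k)-\hat\delta_i(t),\qquad
\hat\delta_i(t)-\delta_i^k(t)
\end{equation}
has upper limit at most $E\beta_i$. It is finite, and the same bounds hold
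along subsequences.

Let $s_k\to s\in A_i$, and let $\Delta_j^k$ be one of the three differences
(\ref{three}), formed with $j,s_k,s$ in place of $i,t_k,t$. We show that
\begin{equation}\label{key}
\limsup_{k\to\infty}\sum_jQ_{ij}(s)\Delta_j^k\le\theta E\beta_i .
\end{equation}
A term with $Q_{ij}(s)\ge0$ contributes at most $Q_{ij}(s)E\beta_j$. If
$Q_{ij}(s)<0$, then $j\ne i$, and $g_j(z(s))<0$ by Lemma \ref{geom}(i). For
large $k$, the functions $\ell_j$, $\ell_j^k$ and $\tau_j^k$ are then constant
on a fixed neighbourhood of $s$, and so are $\delta_j^k$ and $\hat m_j^k$.
Hence we may replace $s_k$ by $s$, after which the three differences add up
to zero. Each of them thus has lower limit at least $-2E\beta_j$. Now
(\ref{key}) follows from Lemma \ref{local}(i).

Given $t_k\to t$, put $s_k=\tau_i^k(t_k)$, and consider a subsequence with
$s_k\to s\in I^-$. Since $z^k\to z$ and $\ell^k\to\ell$ uniformly, we have
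$s\in M_i(t)$. By (\ref{sandwich}), the first two differences in (\ref{three})
are at most
\[
f_i^k(s_k)-\hat f_i^k(s_k)\qquad\text{and}\qquad\hat f_i^k(s_k)-\hat f_i(s),
\]
respectively. For the third one, we take an arbitrary $s\in M_i(t)$ and use
\[
\hat f_i(s)-\delta_i^k(t)\le\hat f_i(s)-f_i^k(s).
\]
If $s=-\infty$, these three bounds vanish for large $k$. Otherwise $s\in A_i$,
and each bound has the form $\sum_jQ_{ij}(s)\Delta_j^k+o(1)$, because
$\varphi^k$ and the coefficients converge uniformly to continuous limits. We
apply (\ref{key}), and in the third case then take the supremum over
$s\in M_i(t)$. The result is $E\le\theta E$, so $E=0$. For $t_k=t$ the
differences (\ref{three}) add up to zero, so they all tend to zero. This
proves (\ref{claim}).

\textit{Step 3: identification of the limits.}
By Lemma \ref{local}(ii), $m^k-\Gamma^k\psi\to0$ uniformly. If $\gamma=\infty$,
then $\psi=\varphi$, and so $m^k\to\hat\delta$ pointwise. If $\gamma<2$, then
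$\delta=\hat\delta$, and $m-\delta$ is the pointwise limit of
$\Gamma^k\psi-\Gamma^k\varphi$. Hence
$\|m-\delta\|_\gamma\le C_1\|\psi-\varphi\|_\gamma$. By (\ref{limits}) and
Lemma \ref{local}(iii),
\[
\|\psi-\varphi\|_\gamma=\|R(\psi-\varphi,m-\delta)\|_\gamma
\le\tfrac12\|\psi-\varphi\|_\gamma .
\]
So again $\psi=\varphi$ and $m^k\to\hat\delta$. In both cases
$(\varphi,\hat\delta)$ solves the third instance. By uniqueness,
$\xi=\varphi-\sum_jn_j(z)\hat\delta_j$. This function is the pointwise limit of
$\xi^k=\varphi^k-\sum_jn_j(z)\delta_j^k$ and of
$\zeta^k=\psi^k-\sum_jn_j(z^k)m_j^k$.
\end{proof}

\textbf{The initial value.}
Under (LI), the projection $\pi_Z$ is piecewise $C^1$
\cite[Theorem 4.5.2]{FP}, and hence semismooth \cite[Chapter 2]{Ulb}. This
means the following, $\partial\pi_Z$ being the Clarke Jacobian. If
$0<\lambda_k\to0$, $y^k\to y$ and $D^k\in\partial\pi_Z(z_0+\lambda_ky^k)$, then
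\begin{equation}\label{proj}
\frac{\pi_Z(z_0+\lambda_ky^k)-\pi_Z(z_0)}{\lambda_k}\to\pi_Z'(z_0;y),\qquad
D^ky^k\to\pi_Z'(z_0;y).
\end{equation}

\textbf{The derivatives.}
For $(u,z_0)\in C_\gamma\times\real^d$, let $G(u,z_0)$ consist of all linear
maps $L(h,y)=\zeta$, where $\zeta$ solves (\ref{sys.1}), (\ref{sys.3}) at
$(u,\pi_Z(z_0))$ with data $(h,Dy)$. Here $D\in\partial\pi_Z(z_0)$ and the
admissible sets $B_i$ are arbitrary. Let $\St'(u,z_0;h,y)$ be the solution
$\xi$ of the directional system at $(u,\pi_Z(z_0))$ with data
$(h,\pi_Z'(z_0;y))$.

\begin{theorem}\label{main}
Let $Z$ be non-obtuse, let (\ref{gamma}) hold, and let $1\le q<\infty$. Let $X$
be a normed space which is compactly embedded in $C_\gamma([a,b];\real^d)$.
Then
\[
\St:X\times\real^d\to L^q(a,b;\real^d)
\]
has the locally bounded Newton derivative $G$ and the Bouligand derivative
$\St'$. More precisely, for every $(u,z_0)$ and $C_X>0$ there is a function
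$\rho$ with $\rho(0+)=0$ such that
\begin{equation}\label{rem}
\|\St[u+h;z_0+y]-\St[u;z_0]-\zeta\|_{L^q}
\le\rho(\|h\|_\infty+|y|)\,(\|h\|_X+|y|)
\end{equation}
whenever $\|h\|_X\le C_X$ and $\|h\|_\infty+|y|$ is small enough. Here
$\zeta=L(h,y)$ with any $L\in G(u+h,z_0+y)$, or $\zeta=\St'(u,z_0;h,y)$. If
$\gamma=\infty$, the restriction $\|h\|_X\le C_X$ is not needed. The same
assertions hold for $\Pl$, with $h-\zeta$ in place of $\zeta$.
\end{theorem}

\begin{proof}
Local boundedness follows from Proposition \ref{wellposed}. By Proposition
\ref{core}, (\ref{calm}), (\ref{proj}) and dominated convergence, $\St'$ is the
directional derivative.

Suppose that (\ref{rem}) fails. Then there are $\veps>0$ and
$(h^k,y^k)\ne0$ with $\|h^k\|_\infty+|y^k|\to0$ whose remainders
$\mathcal E^k$ satisfy
\[
\|\mathcal E^k\|_{L^q}\ge\veps\lambda_k,\qquad\lambda_k=\|h^k\|_X+|y^k| .
\]
We have $h^k\to0$ in $C_\gamma$. This is trivial for $\gamma=\infty$, and
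otherwise follows from $\|h^k\|_X\le C_X$ and compactness. By Proposition
\ref{wellposed}, $\|\mathcal E^k\|_\infty\le C(\|h^k\|_\gamma+|y^k|)$ for large
$k$. Hence $\lambda_k\to0$, and $\mathcal E^k/\lambda_k$ is uniformly bounded.
Along a subsequence, $(h^k,y^k)/\lambda_k$ converges in
$C_\gamma\times\real^d$. Proposition \ref{core} and (\ref{proj}) show that
$\mathcal E^k/\lambda_k\to0$ pointwise. In the Bouligand case we also use here
that $\St'(u,z_0;\cdot)$ is Lipschitz and positively homogeneous. Dominated
convergence gives a contradiction.
\end{proof}

The proof works equally well with $L^q(\mu)$ for any finite Borel measure
$\mu$, and thus for evaluation at a fixed time.

\begin{example}
Let $Z=[-r,r]$, and let $\tau(t)$ be the last point of $B_1\cup B_2$ in $[a,t]$.
The Newton derivative of the play has the value $h(\tau(t))$, or $h(a)-Dy$ if
there is no such point. It is bounded by $\sup_{s\le t}|h(s)|+|y|$. We recover
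the differentiability results of \cite{Bro}, for every $X$ compactly embedded
in $C[a,b]$.

For a ball, $g(x)=\frac12(|x|^2-r^2)$, the linear system reads
\[
d\zeta=dh-z\,dm-\zeta\,d\ell,\qquad z\cdot\zeta=0\ \text{ on $B$},\qquad
m=m\circ\tau .
\]
\end{example}

\begin{remark}
Choose $B_i=A_i$, and let $D$ be a Borel selector of $\partial\pi_Z$. Then
$(u,z_0,h,y,t)\mapsto\zeta(t)$ is Borel measurable, already when $X$ carries
the topology of $C_\gamma$. Indeed, $z$ and $\ell$ depend continuously on
$(u,z_0)$, and $\tau_i(t)$ is upper semicontinuous in $(u,z_0,t)$. On each
neighbourhood $U$ of Lemma \ref{partition}, $\zeta$ results from Picard
iterations built from products, compositions with $\tau_i$ and limits of
Riemann sums, all of which preserve measurability. Since $X$ is separable in
that topology, countably many $U$ suffice. Thus the derivative may be composed
with inputs depending measurably on a parameter, as is done in \cite{Bro}.
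\end{remark}

\section{Obtuse edges and curved faces}

We now drop the hypotheses made at the beginning of Section \ref{sec.lin}. Let
$X$ be $W^{1,p}(a,b;\real^d)$ with $1<p\le\infty$, or
$C^{0,\alpha}([a,b];\real^d)$ with $0<\alpha\le1$. By (\ref{bvlip}), Lemma
\ref{nec} applies to $F=\St[\,\cdot\,;z_0]:X\to L^q$, with $X_0$ the space of
Lipschitz functions.

\textbf{Obtuse edges.}
For polyhedra and Lipschitz inputs, the failure of directional
differentiability was discovered in \cite{BC}. It is left open there whether
inputs with $\dot u\in BV$ behave better. They do not.

\begin{proposition}\label{obtuse}
Let $Z$ have an obtuse edge point. There are $z_0\in Z$ and $u,h\in C^\infty$
such that $\St[\,\cdot\,;z_0]:X\to L^q$ has no directional derivative at $u$ in
the direction $h$, and (\ref{nec.1}) fails at $u$.
\end{proposition}

\begin{proof}
Let the point be $0$, with $J(0)=\{1,2\}$. Scale $g_1,g_2$ so that
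$e_i=n_i(0)$ are unit vectors; then $\mu=e_1\cdot e_2\in(0,1)$. On the plane
spanned by $e_1,e_2$ we use the coordinates $p_i=-e_i\cdot x$. Let
$\veps_k=\veps_02^{-k^2}$. For $k=0,1,\dots$ the input $u$ traverses the
segments
\[
(\veps_k,\mu\veps_k)\to(\veps_k,\tfrac12\mu\veps_k)\to(\veps_k,\mu\veps_k)
\to(\veps_{k+1},\mu\veps_{k+1}).
\]
We call the first two of them the $k$-th excursion. Each of the three takes a
time proportional to $2^{-k}$, with a fixed smooth monotone profile which is
flat at its ends. We arrange that $u$ is constant on an initial interval and
that $u=0$ on a final interval $[t_1,b]$, $t_1<b$. Then $u\in C^\infty$, since
$2^{jk}\veps_k\to0$ for each $j$. Let $z_0=u(a)$. Let $h$ pass smoothly from
$0$ to $e_1$ during the initial interval and stay equal to $e_1$ afterwards.

Along $u$ we have $\mu p_1/2\le p_2\le\mu p_1$. For small $\veps_0$ it follows
that $g_i(u)\le-c_0p_1$, $i=1,2$, with some $c_0>0$, and the other constraints
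are inactive. Thus $\St[u;z_0]=u$. For small $\lambda>0$ let
$z^\lambda=\St[u+\lambda h;z_0]$, with multipliers $\ell_1,\ell_2$. There is
$C_0\ge2$ such that no contact occurs while $p_1>C_0\lambda$. On the remaining
time interval $u$ has variation $O(\lambda)$, so $z^\lambda$ and $\ell_i$ are
$O(\lambda)$ there. On that interval, (\ref{mult.1}) gives
\begin{align}
z^\lambda&=u+\lambda e_1-\ell_1e_1-\ell_2e_2+O(\lambda^2),\label{ob.0}\\
g_1(z^\lambda)&=\lambda-p_1-\ell_1-\mu\ell_2+O(\lambda^2),\label{ob.1}\\
g_2(z^\lambda)&=\mu\lambda-p_2-\mu\ell_1-\ell_2+O(\lambda^2).\label{ob.2}
\end{align}
Recall that $\ell_i$ increases only when $g_i(z^\lambda)=0$.

Let $\lambda=\veps_k$. Up to the tip of the $k$-th excursion we have
$p_1\ge\lambda$, so $\ell_1=O(\lambda^2)$ by (\ref{ob.1}). At the tip,
(\ref{ob.2}) and $g_2\le0$ give $\ell_2\ge\mu\lambda/2-O(\lambda^2)$.

Let $\lambda=\veps_k/2$. Whenever $g_2(z^\lambda)=0$, we obtain from
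(\ref{ob.2}) and from $g_2-\mu g_1\ge0$ that
\[
\ell_2\le\mu\lambda-p_2+O(\lambda^2),\qquad
(1-\mu^2)\ell_2\le\mu p_1-p_2+O(\lambda^2).
\]
During the excursions with index $\le k$ we have $p_2\ge\mu\lambda$. At all
other times $\mu p_1-p_2\le\mu\veps_{k+1}/2=o(\lambda)$. Hence
$\ell_2(b)=o(\lambda)$.

Choose $e$ with $e\cdot e_1=0$ and $e\cdot e_2=-1$. By (\ref{ob.0}), on
$[t_1,b]$ we have $e\cdot(z^\lambda-u)/\lambda=\ell_2(b)/\lambda+O(\lambda)$.
This tends to $0$ for $\lambda=\veps_k/2$ and has lower limit at least $\mu/2$
for $\lambda=\veps_k$. So the difference quotients diverge, and (\ref{nec.1})
fails for $\kappa=2$ and the increments $\veps_kh/2$.
\end{proof}

\textbf{Curved faces.}
In the next example the state oscillates along the boundary. A normal
perturbation in resonance with this oscillation produces a tangential drift.

\begin{proposition}\label{curved}
Let $Z$ have a curved point, and let $X=C^{0,\alpha}$ with $\alpha\le1/2$.
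There are $z_0\in Z$ and $u\in C^{0,1/2}$ such that (\ref{nec.1}) fails at $u$
for $\St[\,\cdot\,;z_0]:X\to L^q$.
\end{proposition}

\begin{proof}
Let $a=0$. Let $z_0$ be the curved point; we omit the index of its active
constraint. Take $e\perp n(z_0)$ with $e\cdot H(z_0)e>0$, and a $C^1$ curve
$\chi:[-\sigma_0,\sigma_0]\to\partial Z$ with $\chi(0)=z_0$ and $\chi'(0)=e$,
along which no other constraint is active. Put $\nu=n\circ\chi$, and let $T$
solve
\[
T'=-|\nu|^{-2}(T\cdot\nu')\,\nu,\qquad T(0)=e .
\]
Then $T\cdot\nu=0$. After decreasing $\sigma_0$ we have
$T\cdot\nu'\ge2c_0>0$.

With $\Omega_j=4^{j^2}$ and $j_0$ so large that
$\sum_{j\ge j_0}\Omega_j^{-1/2}\le\sigma_0$, we define
\begin{gather*}
\sigma(t)=\sum_{j\ge j_0}\Omega_j^{-1/2}\sin(\Omega_jt),\qquad
z=\chi(\sigma),\\
u(t)=z(t)+\int_0^t\nu(\sigma)\,ds,\qquad
h^k(t)=\int_0^t\sin(\Omega_ks)\,\nu(\sigma)\,ds .
\end{gather*}
The series is lacunary, so $\sigma,u\in C^{0,1/2}$. We have $\St[u;z_0]=z$ with
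$\ell(t)=t$. Since $1+\sin\ge0$, also
\begin{equation}\label{cu.0}
\St[u+h^k;z_0]=z .
\end{equation}

Write $\Omega=\Omega_k$, and let $\bar\sigma$ be the part of the series with
$j<k$. As $k\to\infty$, uniformly in $t$,
\[
\dot{\bar\sigma}=o(\Omega^{1/2}),\qquad
\sigma-\bar\sigma=\Omega^{-1/2}\sin(\Omega t)+o(\Omega^{-1/2}).
\]
We split $h^k=h_1+h_2$ with
$h_1=\Omega^{-1}\big(\nu(0)-\cos(\Omega t)\nu(\bar\sigma)\big)$. Then
\[
\dot h_2=\sin(\Omega t)\big(\nu(\sigma)-\nu(\bar\sigma)\big)
+\Omega^{-1}\cos(\Omega t)\,\nu'(\bar\sigma)\dot{\bar\sigma} .
\]
Thus $|h_1|\le C/\Omega$, $|\dot h_1|\le C$ and $|\dot h_2|\le C\Omega^{-1/2}$,
and consequently
\begin{equation}\label{cu.1}
\|h^k\|_{C^{0,\alpha}}\le C\|h^k\|_{C^{0,1/2}}\le C\Omega^{-1/2}.
\end{equation}

Fix $\kappa>1$. Let $\tilde z=\St[u+\kappa h^k;z_0]$ and $\Delta=\tilde z-z$.
In what follows $k$ is large, depending on $\kappa$. The constants $C$ do not
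depend on $\kappa$, while the terms $O(\cdot)$ and $o(\cdot)$ may. No other
constraint is active along $\tilde z$, and $\tilde\ell(t)=t+o(1)$ by Lemma
\ref{mult}. So (\ref{energy}), applied with $\kappa h_1$ and $\kappa h_2$,
gives
\[
\tfrac12|\omega(t)|^2+\int_0^t|\Delta\cdot\nu(\sigma)|\,ds
\le C\kappa\Omega^{-1}+C\kappa\Omega^{-1/2}\,t\sup_{[0,t]}|\omega| .
\]
Since $\Delta=\kappa h_1-\omega$, we conclude that
\begin{equation}\label{cu.2}
\sup_{[0,t]}|\Delta|\le C(\sqrt\kappa+\kappa t)\Omega^{-1/2},\qquad
\int_0^b|\Delta\cdot\nu(\sigma)|\,ds=O(\Omega^{-1}).
\end{equation}

We test $\Delta=\kappa h^k-(\tilde w-w)$ with $\bar T=T(\bar\sigma)$:
\begin{equation}\label{cu.3}
\begin{split}
\bar T(t)\cdot\Delta(t)={}&\int_0^t\dot{\bar T}\cdot\Delta\,ds
+\kappa\int_0^t\sin(\Omega s)\,\bar T\cdot\nu(\sigma)\,ds\\
&+\int_0^t\bar T\cdot n(z)\,ds-\int_0^t\bar T\cdot n(\tilde z)\,d\tilde\ell .
\end{split}
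\end{equation}
As $\dot{\bar T}$ is parallel to $\nu(\bar\sigma)$, we have
$|\dot{\bar T}\cdot\Delta|\le C|\dot{\bar\sigma}|
\big(|\Delta\cdot\nu(\sigma)|+\Omega^{-1/2}|\Delta|\big)$. By (\ref{cu.2}), the
first integral is $o(\Omega^{-1/2})$. As $\bar T\cdot\nu(\bar\sigma)=0$,
\[
\bar T\cdot\nu(\sigma)=(T\cdot\nu')(\bar\sigma)\,\Omega^{-1/2}\sin(\Omega s)
+o(\Omega^{-1/2}),
\]
so the second term is at least $\Omega^{-1/2}(c_0\kappa t-o(1))$. For the same
reason, the last two integrands are bounded by $C(\Omega^{-1/2}+|\Delta|)$.
Inserting these estimates and (\ref{cu.2}) into (\ref{cu.3}), we obtain,
uniformly in $t$,
\[
\Omega^{1/2}\,\bar T(t)\cdot\Delta(t)
\ge t\,(c_0\kappa-C\sqrt\kappa-C\kappa t)-o(1).
\]
Choose $t_1\in(0,b]$ with $Ct_1\le c_0/4$, and $\kappa$ with
$C\sqrt\kappa\le c_0\kappa/4$. Integration over $[0,t_1]$ gives
$\|\Delta\|_{L^1}\ge c_1\Omega^{-1/2}$ with some $c_1>0$, for all large $k$. In
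view of (\ref{cu.0}) and (\ref{cu.1}), this contradicts (\ref{nec.1}).
\end{proof}

\textbf{The classification.}
We can now combine the positive and the negative results.

\begin{theorem}\label{class}
Let $Z$ satisfy Assumption \ref{ass}, and let $1\le q<\infty$. Let $X$ be
$W^{1,p}(a,b;\real^d)$ with $1<p\le\infty$, or $C^{0,\alpha}([a,b];\real^d)$
with $0<\alpha\le1$. For the stop, and likewise for the play, as an operator
from $X\times\real^d$ to $L^q(a,b;\real^d)$, the following are equivalent.

(i) The operator has a Newton derivative.

(ii) The operator is Bouligand differentiable at every point.

(iii) The set $Z$ is non-obtuse and, if $X=C^{0,\alpha}$ with $\alpha\le1/2$,
it is a polyhedron.

In that case, the derivatives and the remainder estimate are those of Theorem
\ref{main}.
\end{theorem}

\begin{proof}
Assume (iii). If $Z$ is a polyhedron, we describe it by its facets and apply
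Theorem \ref{main} with $\gamma=\infty$. Otherwise, bounded subsets of $X$ are
equicontinuous and bounded in $V_{\gamma_0}$, where $\gamma_0=1$ for $W^{1,p}$
and $\gamma_0=1/\alpha<2$ for $C^{0,\alpha}$. By (\ref{interp}), $X$ is
compactly embedded in $C_\gamma$ for $\gamma_0<\gamma<2$, and Theorem
\ref{main} applies. This proves (i) and (ii).

If (iii) fails, then $Z$ has an obtuse edge point, or, by Lemma
\ref{geom}(ii), it has a curved point and $X=C^{0,\alpha}$ with
$\alpha\le1/2$. By Proposition \ref{obtuse} or \ref{curved}, together with
Lemma \ref{nec}, both (i) and (ii) fail. Finally, $\Pl+\St$ is linear and
bounded, so the play behaves like the stop.
\end{proof}

\end{document}
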